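\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\ov}{\overline}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\TM}{\Theta_{\rm Max}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rB}{{\rm B}}
\newcommand{\rG}{{\rm G}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rL}{{\rm L}}
\newcommand{\Bu}{{\rm Bu}}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theor}{Theorem}[section]
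\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\title{A short proof of R\"ossler's bound for the $p$-adic distance between a point of finite order and a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small{\bf Abstract}\end{center}
{\small
R\"ossler gave an explicit constant in the Tate--Voloch conjecture for a curve over a number field, embedded in its Jacobian. We prove his estimate, with a smaller exponent, from the duplication formula for line bundles and a count of the zeros of one section on one curve. Neither cubist structures nor $p$-jet spaces are used. R\"ossler's proof assumes that the torsion point lies in the identity component of the N\'eron model, but the statement in his introduction omits this hypothesis. We show that without it the statement is false, and that it becomes true after adding to the constant a term independent of $p$.}

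\section{Introduction}

Tate and Voloch \cite{TV} conjectured that the torsion points of an abelian variety over $\C_p$ cannot come arbitrarily close to a closed subvariety without lying on it. For abelian varieties defined over $\ov\Q_p$, this is a theorem of Hrushovski and Scanlon \cite{Hr,Sc}. Corpet \cite{Co} found a proof without model theory when the subvariety is also defined over $\ov\Q_p$. These statements are qualitative. For a curve over a number field and torsion of order prime to $p$, R\"ossler \cite{Ro} expressed a lower bound for the distance in terms of Arakelov invariants.

This note gives a simpler proof of R\"ossler's bound. We keep his plan. The product formula bounds the distance in terms of the degree of the torsion point. That degree is bounded, through Weil's estimate, once one can count the points of the curve modulo $p^2$ that are divisible by $p$ in the Jacobian. In \cite{Ro} each half of the plan rests on a substantial theory, and we dispense with both.
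\begin{itemize}
\item The first half uses Moret-Bailly's extension theorems for cubist line bundles and their relation to N\'eron--Tate heights \cite{MB1}. We only apply the duplication formula at a point where a function on a finite group is largest (Lemma \ref{height}). This is a variant of Tate's doubling argument.
\item The second half uses a theorem of Buium \cite{Bu}, proved by showing that the first $p$-jet space of the curve is affine and estimating degrees in the jet space of the Jacobian. The same bound is used in recent work such as \cite{DP}. We obtain a smaller one by counting the zeros of a section of a pull-back of the normal bundle (Lemma \ref{count}). This section, and the reason why it is not zero, go back to Raynaud \cite{Ra} (see also \cite{Oe}, and \cite{BBH} for explicit bounds by his method in products of elliptic curves). The count is immediate because the normal bundle is globally generated.
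\end{itemize}
Both lemmas are proved in full below.

One point about the statement must be made at the outset. R\"ossler proves Th\'eor\`eme 3.1 of \cite{Ro} and presents Th\'eor\`eme 1.1 as a consequence of it. We prove the former at full strength. The latter omits hypothesis (6) of the former, and \emph{as printed it is false in general} (Proposition \ref{counter}). We prove it with the printed constant under that hypothesis, which is automatic if the curve has good reduction everywhere, and with a corrected constant in all cases.

We now fix notation. Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geqslant2$ over a number field $K_0$. A point $P_0\in C(K_0)$ gives an embedding $j$ into the Jacobian $J$, by which we identify $C$ with its image. Let $W_{g-1}$ be the sum of $g-1$ copies of $C$. Let $\CN$ be the N\'eron model of $J$ over $\CO_{K_0}$ and $\CN^0$ its identity component. If $\ov\Z$ is the ring of integers of $\ov K_0$, we have inclusions of groups
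$$\CN^0(\ov\Z)\subseteq\CN(\ov\Z)\subseteq J(\ov K_0).$$

Let $\mfp$ be a prime of $\ov\Z$ above the prime number $p$. Put $\mfp_0:=\mfp\cap\CO_{K_0}$ and $q:=\#\CO_{K_0}/\mfp_0$, and suppose that $C$ has good reduction at $\mfp_0$. Let $T\in J(K)$, with $K$ finite over $K_0$. Let $v$ be the supremum of the integers $n$ such that $T$ lies on the closure of $C$ in $\CN$ modulo $(\mfp\cap\CO_K)^n$, and let $e$ be the ramification index of $\mfp\cap\CO_K$ over $K_0$. The \emph{distance} $\rd_\mfp(T,C):=p^{-v/e}$ does not depend on $K$. Put
$$\rB_p:=(2g-2)\,p^{2g},\qquad \rG_q:=q^{4g^2\rB_p}.$$
The constants $D$ and $\gamma$ in the next statement depend only on $(C,P_0,K_0)$. They are defined at the end of this introduction; $D$ is R\"ossler's constant.

\begin{theor}\label{main}
Suppose that $\mfp_0$ is unramified over $\Z$ and that $C$ has good reduction at $\mfp_0$. Let $T\in J(\ov K_0)$ have finite order prime to $p$, and suppose that $(g-1)T\notin W_{g-1}$. Then
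\begin{align*}
{\rm(a)}\qquad \rd_\mfp(T,C)&\geqslant p^{-(1+D\cdot\rG_q)}&&\text{if }T\in\CN^0(\ov\Z);\\
{\rm(b)}\qquad \rd_\mfp(T,C)&\geqslant p^{-(1+(D+2\gamma)\cdot\rG_q)}&&\text{if }T\in\CN(\ov\Z).
\end{align*}
\end{theor}

To compare this with \cite{Ro}, recall the quantities used there:
\begin{gather*}
\Bu_p:=(p(2g-2)+6g)\,p^{2g}\,3^g\,g!,\\
\rL_{n,p}:=\big[n^{\Bu_p g}+(2^{2g}-2g-1)n^{\Bu_p(g-1)}+2g\,n^{\Bu_p(g-1/2)}\big]^{4g^2},\qquad
\rH_p:=\rL_{p^{[K_0:\Q]},p}.
\end{gather*}
Let $\mfn$ be the least common multiple of the orders of the component groups of the geometric fibres of $\CN$. Let $R$ be the product of $2\mfn$, the discriminant of $K_0$, and the prime numbers below the primes of bad reduction of $C$. Let $L$ be the maximal extension of $K_0$ unramified at the primes of bad reduction. Finally, let $\Exc(W_{g-1})$ be the Zariski closure of the set of torsion points of $W_{g-1}$.

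\begin{cor}\label{cor}
Suppose that $C$ has semi-stable reduction over $K_0$. Let $T$ have finite order prime to $p$, with $(g-1)T\notin\Exc(W_{g-1})\cup[-1]^*\Exc(W_{g-1})$.

{\rm(i) (\cite[Th.~3.1]{Ro})} Suppose that $\mfp_0$ is unramified over $\Z$ and of good reduction. Suppose also that $T$ extends to a section of the identity component of the N\'eron model of $J_K$, for some finite extension $K$ of $K_0$. Then
$$\rd_\mfp(T,C)\geqslant p^{-(1+D\cdot\rL_{q,p})}.$$
{\rm(ii) (\cite[Th.~1.1]{Ro}, corrected)} If $(p,R)=1$ and $T\in J(L)$, then
$$\rd_\mfp(T,C)\geqslant p^{-(1+(D+2\gamma)\cdot\rH_p)}.$$
The term $2\gamma$ may be omitted if $T\in\CN^0(\ov\Z)$. This holds whenever the order of $T$ is prime to $\mfn$, and hence for all $T$ if $\mfn=1$.
\end{cor}

Th\'eor\`eme 1.1 of \cite{Ro} asserts that $2\gamma$ may always be omitted. Since $\rH_p$ depends only on $p$, $g$ and $[K_0:\Q]$, the following proposition disproves this.

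\begin{prop}\label{counter}
There is a sequence of data $(K_0,C,P_0,\mfp,T)$ satisfying the hypotheses of Corollary \ref{cor}\,{\rm(ii)}, with $g=2$, $p=11$ and $[K_0:\Q]\leqslant240$, along which $D$ is bounded and $\rd_\mfp(T,C)$ tends to $0$.
\end{prop}

{\it The constant $D$.} Let $\Zar(W_{g-1})$ be the schematic closure of $W_{g-1}$ in $\CN$, let $\CL:=\CO(\Zar(W_{g-1}))$, and let $s$ be the canonical section of $\CL$. At each complex embedding of $K_0$, give $\CL$ the metric with translation-invariant curvature for which $\|s\|^2$ has mean value $2^{-g/2}$. Write $\ov\CL$ for the resulting hermitian line bundle and $\ov\CL_0$ for its pull-back by the zero section. Let $\TM$ be the maximum of $\|s\|$ over all complex points and all embeddings. Then
$$D:=2\,\big|\adeg(\ov\CL_0)+[K_0:\Q]\log\TM\big|.$$
Here, for a hermitian line bundle over a ring of integers $\CO_K$, with a non-zero rational section $t$, the arithmetic degree is
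\begin{equation}\label{deg}
\adeg=\sum_{\mfl}\ord_\mfl(t)\log\#(\CO_K/\mfl)-\sum_{\iota:K\hookrightarrow\C}\log\|t\|_\iota .
\end{equation}

{\it The constant $\gamma$.} Consider on $\CN$ the hermitian line bundle
$$\ov\CM:=[2]^*\ov\CL\otimes\ov\CL^{\,-3}\otimes[-1]^*\ov\CL^{\,-1}\otimes\ov\CL_0^{\,3}.$$
It is canonically and isometrically trivial along the zero section. Its restriction to $J$ is trivial, by the duplication formula $[2]^*\CL\simeq\CL^3\otimes[-1]^*\CL$ on $J$ \cite[\S6, Cor.~3]{Mu}. Let $\epsilon$ be the generator of $\CM|_J$ equal to $1$ at the origin. Its divisor on $\CN$ is a finite sum $\sum m_\Gamma\Gamma$ of connected components of closed fibres, and we set
$$\gamma:=\sum_{\mfl\subset\CO_{K_0}}\ \max_{\Gamma\subseteq\CN_\mfl}|m_\Gamma|\cdot\log\#(\CO_{K_0}/\mfl).$$
Since $\epsilon(0)=1$, we have $m_\Gamma=0$ when $\Gamma$ is an identity component. Thus only disconnected fibres contribute to $\gamma$.

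Section 2 contains the two lemmas, and Section 3 deduces Theorem \ref{main} and Corollary \ref{cor}. Section 4, on which these do not depend, proves Proposition \ref{counter}.

\section{Preliminaries}

\subsection{Arithmetic degrees at points of finite order}

Let $K$ be a finite extension of $K_0$. For $x\in\CN(\CO_K)$, put
$$h(x):=[K:K_0]^{-1}\adeg(x^*\ov\CL)-\adeg(\ov\CL_0).$$

\begin{lemma}\label{height}
If $x\in\CN(\CO_K)$ has finite order, then $|h(x)|\leqslant\gamma$. If moreover $x\in\CN^0(\CO_K)$, then $h(x)=0$.
\end{lemma}

\begin{proof}
The maps $[2]$ and $[-1]$ multiply an invariant $(1,1)$-form by $4$ and by $1$, so $\ov\CM$ has curvature zero. Hence $\log\|\epsilon\|$ is harmonic on each compact torus $J_\iota(\C)$. It vanishes at the origin, and therefore everywhere. For $y\in\CN(\CO_K)$, formula \eqref{deg} applied to $y^*\epsilon$ now gives
$$|h(2y)-3h(y)-h(-y)|=[K:K_0]^{-1}\,|\adeg(y^*\ov\CM)|\leqslant\gamma.$$
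Take for $y$ a multiple of $x$ at which $|h|$ is largest. Then $3|h(y)|\leqslant2|h(y)|+\gamma$, so $|h(x)|\leqslant|h(y)|\leqslant\gamma$. If $x\in\CN^0(\CO_K)$, its multiples do not meet the divisor of $\epsilon$, and the same argument applies with $0$ in place of $\gamma$.
\end{proof}

\subsection{Curves of genus $\geqslant2$ modulo $p^2$, after M. Raynaud}

Let $k:=\ov\F_p$, let $W(k)$ be its ring of Witt vectors and let $\Lambda:=W(k)/p^2$. The subscript $k$ denotes reduction modulo $p$.

\begin{lemma}\label{count}
Let $A$ be an abelian scheme of relative dimension $g\geqslant2$ over $\Lambda$, and let $X\subset A$ be a smooth proper curve of genus $g$ over $\Lambda$. Then
$$\#\big(X(\Lambda)\cap pA(\Lambda)\big)\leqslant(2g-2)\,p^{2g}=\rB_p.$$
\end{lemma}

\begin{proof}
For an affine $\Lambda$-scheme $U$, the map $A(U)\to A(U_k)$ is surjective because $A$ is smooth, and its kernel $\Lie(A)\otimes p\CO(U)$ is killed by $p$. In other words:
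\begin{itemize}
\item[$(*)$] every map $U_k\to A_k$ lifts to $U$, and the composite of the lift with $[p]$ does not depend on the lift.
\end{itemize}
Let $Y_k$ be the normalisation of the curve $([p]^{-1}X_k)_{\rm red}$; we allow it to be disconnected. Let $i:Y_k\to A_k$ be the natural map. Then $\pi:=[p]\circ i:Y_k\to X_k$ is finite, of degree at most $p^{2g}$. The curve $Y_k$ has a smooth lift $Y$ over $\Lambda$, since the obstruction lies in $H^2(Y_k,T_{Y_k})=0$. Choose lifts $\tilde\imath$ of $i$ on affine open subsets of $Y$. By $(*)$, the maps $[p]\circ\tilde\imath$ glue to a map $\Pi:Y\to A$, whose reduction is $\pi$.

If $f$ is a local section of the ideal $I$ of $X$, then $\Pi^*f$ lies in $p\CO_Y\simeq\CO_{Y_k}$. Write $\Pi^*f=p\cdot\nu(f)$. The map $\nu$ is linear and kills $I^2+pI$. It is thus a section of $\pi^*E$, where $E$ is the normal bundle of $X_k$ in $A_k$.

{\it It suffices to count the zeros of $\nu$.} Let $P\in A(\Lambda)$ with $pP\in X(\Lambda)$. The reduction of $P$ is $i(y)$ for some $y\in Y_k(k)$. By $(*)$, we have $pP=\Pi(\tilde y)$ for any lift $\tilde y\in Y(\Lambda)$ of $y$. So $y$ determines $pP$, and $\nu(y)=0$ because $\Pi(\tilde y)\in X(\Lambda)$.

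{\it The section $\nu$ does not vanish identically on any component.} Otherwise $\Pi$ maps a component $Z$ of $Y$ into $X$. For an invariant $1$-form $\omega$ on $A$, we have $\Pi^*\omega=p\cdot\tilde\imath^{\,*}\omega$. These forms generate $\Omega_X$. We may therefore divide the differential of $\Pi:Z\to X$ by $p$, and we obtain a map of line bundles on $Z_k$,
$$\pi^*\Omega_{X_k}\longrightarrow\Omega_{Z_k},\qquad\omega\longmapsto i^*\omega.$$
It is not zero, since $i$ is birational onto its image. Hence $(2g-2)\deg(\pi|_{Z_k})\leqslant\deg\Omega_{Z_k}$. On the other hand, $[p]$ on $A_k$ is a purely inseparable isogeny followed by an \'etale one. So $\pi|_{Z_k}$ is a purely inseparable map, which preserves the genus, followed by an \'etale cover of $X_k$. This gives $\deg\Omega_{Z_k}=(2g-2)\deg_{\rm sep}(\pi|_{Z_k})$. As $g\geqslant2$, it follows that $\pi|_{Z_k}$ is separable. This is absurd, because $[p]$ has zero differential on $A_k$.

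{\it The count.} The bundle $E$ is the quotient of the trivial bundle $T_{A_k}|_{X_k}$ by $T_{X_k}$, so it is globally generated and has degree $2g-2$. On each component of $Y_k$, complete $\nu$ by global sections of $\pi^*E$ to a basis at the generic point. The exterior product of this basis is a non-zero section of $\det\pi^*E$ which vanishes wherever $\nu$ does. So $\nu$ has at most $\deg\pi^*E\leqslant(2g-2)p^{2g}$ zeros in all.
\end{proof}

\section{Proof of \ref{main} and \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the order of $T$ and let $K:=K_0(T)$. Then $T\in\CN(\CO_K)$, and $T\in\CN^0(\CO_K)$ in case (a). We write $\mfp$ also for $\mfp\cap\CO_K$. Over $\CO_{K_0,\mfp_0}$, the scheme $\CN$ is abelian, the closure $X$ of $C$ in it is smooth, and $\CN[N]$ is finite \'etale. So $\mfp$ is unramified over $\Z$, and $T$ modulo $\mfp$ has order $N$. Write $\rd_\mfp(T,C)=p^{-v}$. We may assume that $v\geqslant2$.

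We first bound $[K:K_0]$. Embed $\CO_{K,\mfp}$ in $W(k)$. Since $v\geqslant2$ and $N$ is prime to $p$, the point $T$ modulo $p^2$ lies in $X(\Lambda)\cap p\,\CN(\Lambda)$. This set is permuted by the $q$-Frobenius automorphism of $\Lambda$, and it has at most $\rB_p$ elements by Lemma \ref{count}. Hence $T$ modulo $\mfp$ is rational over $\F_{q^d}$ for some $d\leqslant\rB_p$. Weil's estimate \cite[\S21]{Mu} gives
$$N\leqslant\#\CN(\F_{q^d})\leqslant(1+q^{d/2})^{2g}\leqslant q^{2g\rB_p}.$$
The conjugates of $T$ over $K_0$ lie in $J[N]$, so $[K:K_0]\leqslant N^{2g}\leqslant\rG_q$.

Now let $x:=(g-1)T$. The section $x^*s$ is regular, and it is not zero because $x\notin W_{g-1}$. The map $[g-1]$ sends $C$ into $W_{g-1}$, and therefore sends $X$ into $\Zar(W_{g-1})$. Thus $\ord_\mfp(x^*s)\geqslant v$, and \eqref{deg} yields
$$v\log2\leqslant\adeg(x^*\ov\CL)+[K:\Q]\log\TM\leqslant[K:K_0]\,\big(D/2+|h(x)|\big).$$
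Since $\log2>1/2$, we get $v\leqslant(D+2|h(x)|)\,\rG_q$. Both assertions follow from Lemma \ref{height}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A torsion point of $W_{g-1}$ lies in $\Exc(W_{g-1})$, so $(g-1)T\notin W_{g-1}$. Moreover $\rG_q\leqslant q^{4g^3\Bu_p}\leqslant\rL_{q,p}\leqslant\rH_p$.

By semi-stability, the identity component of the N\'eron model of $J_K$ is the base change of $\CN^0$ \cite[7.4, Cor.~4]{BLR}. So (i) follows from Theorem \ref{main}\,(a).

In (ii), the condition $(p,R)=1$ implies that $\mfp_0$ is unramified and of good reduction. We have $J(L)\subseteq\CN(\ov\Z)$, by the N\'eron property at the bad primes and by properness at the others. So (ii) follows from Theorem \ref{main}\,(b), and from (a) when $T\in\CN^0(\ov\Z)$. Finally, a point of order prime to $\mfn$ has trivial image in every component group.
\end{proof}

\section{The curves $y^2=(4x^5-4x+1)(a^2-b^2x)$}

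We prove Proposition \ref{counter}. The base point $P_0$ will approach a Weierstrass point $11$-adically, which brings the embedded curve close to a point of order $2$. The curve varies at the same time, in such a way that $D$ stays bounded.

Let $F(x):=4x^5-4x+1$. We have $F(0)=F(1)=1$, and the discriminant of $F$ is $-2^8\cdot139\cdot449$. Modulo each of the primes $139$ and $449$, the only multiple root of $F$ is $5/16$, and it is a double root.

{\it The parameters.} Fix $n\geqslant1$. For a positive integer $m$ prime to $11$, put
$$b:=2\cdot139\cdot449\cdot m,\qquad a:=b+11^{2n},\qquad u:=a/b,$$
$$r:=b^{10}F(u^2)=4a^{10}-4a^2b^8+b^{10}>0.$$
The integers $a$ and $b$ are coprime. An odd prime $l$ dividing $r$ does not divide $11b$, so $F(x^2)$ is separable modulo $l$. The condition $l^{11}\mid r$ therefore confines $u$, and with it $m$, to at most ten classes modulo $l^{11}$. For $m\leqslant M$ it also forces $l=O(M^{10/11})$. The number of $m\leqslant M$ for which it holds for some odd prime $l$ is thus at most
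$$\sum_{3\leqslant l\leqslant O(M^{10/11})}10\,(Ml^{-11}+1)\leqslant M/100+O(M^{10/11}).$$
So we can choose $m$ such that $\ord_l(r)\leqslant10$ for all odd primes $l$, and so large that $1<u<1+1/n$.

Let $K_0$ be generated over $\Q$ by the roots of $F$ and by $\sqrt{aF(u)}$. This field is Galois over $\Q$, of degree dividing $240$. It is unramified at $11$, since $aF(u)$ and the discriminant of $F$ are $11$-adic units. Let $\mfp$ be any prime above $11$, and take
$$C:\ y^2=F(x)(a^2-b^2x),\qquad P_0:=\big(u,\ 11^n\sqrt{aF(u)}\big).$$

{\it The reduction of $C$.} With $y=2z+1$, the equation becomes
$$z^2+z=\tfrac14\big(F(x)(a^2-b^2x)-1\big).$$
The right side has integer coefficients. Let $\CC$ be the corresponding double cover of $\mathbb P^1$ over $\CO_{K_0}$. Modulo $2$ the right side has degree $5$, so $\CC$ is smooth above $2$. Let $l$ be an odd prime.
\begin{itemize}
\item If $l\mid b$, the branch point $u^2$ reduces to $\infty$, which is a simple branch point, and so does $x(P_0)=u$. The fibre has one node if $l\in\{139,449\}$, and is smooth otherwise.
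\item If $l\nmid b$, then $F$ is separable modulo $l$. The fibre is smooth unless $l\mid r$, in which case it has one node, above $u^2$. In that case $u\not\equiv u^2$, because $F(0)=F(1)=1$.
\end{itemize}
Thus every fibre of $\CC$ is geometrically integral with at most one node, and $P_0$ is a section of the smooth locus $\CC^{\rm sm}$. In particular $C$ is semi-stable, and it has good reduction above $11$.

At a nodal fibre, the component group of $\CN$ is cyclic, of order the thickness of the node \cite[9.6]{BLR}. This thickness is the valuation of the discriminant $-2^8\cdot139\cdot449\cdot r^2$ of the sextic. It equals $e$ or $2e\ord_l(r)$, where the ramification index $e$ divides $240$, so it is prime to $11$. Hence $(11,R)=1$.

{\it The torsion point.} Let $w:=(\xi,0)$, where $\xi$ is a root of $F$, and let $w':=(u^2,0)$. The point $T:=[w-w']\in J(K_0)$ has order $2$. If $T=j(Q)$, then $w+P_0\sim w'+Q$. Since $P_0$ is not a Weierstrass point, $h^0(w+P_0)=1$, and so $w'\in\{w,P_0\}$, which is false. Thus $T=-T$ does not lie on $W_1=C$, and all the hypotheses of Corollary \ref{cor}\,(ii) hold.

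On the other hand $P_0\equiv w'$ modulo $11^n$, so $T\equiv j(w)$ modulo $11^n$. Therefore
$$\rd_\mfp(T,C)\leqslant11^{-n}.$$

{\it The constant $D$.} We use two standard facts. For a semi-stable curve with smooth generic fibre, $\Pic^0$ is the identity component of the N\'eron model \cite[9.7, Cor.~2]{BLR}. For a projective flat family of geometrically integral curves of positive genus, the Abel map is a closed immersion of the smooth locus into the Picard scheme (restrict \cite[Th.~8.8]{AK} to invertible sheaves). Consequently $j$ identifies $\CC^{\rm sm}$ with $\Zar(W_1)\cap\CN^0$. The conormal sequence along the zero section reads
$$0\longrightarrow\CL_0^{-1}\longrightarrow H^0(\CC,\omega_{\CC})\longrightarrow P_0^*\,\omega_{\CC}\longrightarrow0.$$
The middle term has basis $dx/y$, $x\,dx/y$. As $a$ and $b$ are coprime, $\CL_0^{-1}$ is freely generated by $\eta:=(bx-a)\,dx/y$. By \eqref{deg},
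$$\adeg(\ov\CL_0)=\sum_{\iota:K_0\hookrightarrow\C}\log\|\eta\|_\iota ,$$
where the norm is that of $\ov\CL_0^{\,-1}$.

Now put $y=by'$. At any complex embedding, the triple $(C,P_0,\eta)$ takes the form
$$y'^2=F(x)(u^2-x),\qquad P_0=(u,t),\qquad\eta=(x-u)\,dx/y',$$
with $t^2=F(u)(u^2-u)$. For $(u,t)$ near $(1,0)$ on this last curve, these formulas define a holomorphic family of smooth pointed curves of genus $2$, each with a non-zero differential vanishing at the marked point. After translation by the Riemann constant, the metric on $\CL$ is given in terms of the period matrix $\tau$ by
$$\|s\|^2(\zeta)=\det(\Im\tau)^{1/2}\exp\big(-2\pi\,{}^t(\Im\zeta)(\Im\tau)^{-1}\Im\zeta\big)\,|\theta(\zeta,\tau)|^2$$
(see \cite[(3.2.2)]{MB2}), so it varies continuously in the family. Hence $\max\|s\|$ and $\|\eta\|$ are positive continuous functions of $(u,t)$ near $(1,0)$.

As $n\to\infty$, our parameters $(u,t)$ tend to $(1,0)$ at every embedding, and there are at most $240$ embeddings. So $\log\TM$ and $\adeg(\ov\CL_0)$ are bounded, and so is $D$. This proves Proposition \ref{counter}.\qed

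\begin{thebibliography}{99}\small

\bibitem{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. in Math. 35 (1980), 50--112.

\bibitem{BBH} C. B\"ohning, H.-C. Graf von Bothmer and D. Hubbard, \emph{Explicit bounds on common projective torsion points of elliptic curves}, arXiv:2412.20174.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Bu} A. Buium, \emph{Geometry of $p$-jets}, Duke Math. J. 82 (1996), 349--367.

\bibitem{Co} C. Corpet, \emph{Torsion subschemes and the Tate--Voloch conjecture over $p$-adic fields}, arXiv:1309.7237.

\bibitem{DP} N. Dogra and S. Pandit, \emph{A Buium--Coleman bound for the Mordell--Lang conjecture}, arXiv:2504.10155.

\bibitem{Hr} E. Hrushovski, \emph{The Manin--Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic 112 (2001), 43--115.

\bibitem{MB1} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

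\bibitem{MB2} L. Moret-Bailly, \emph{Sur l'\'equation fonctionnelle de la fonction th\^eta de Riemann}, Compositio Math. 75 (1990), 203--217.

\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Oe} J. Oesterl\'e, \emph{Courbes sur une vari\'et\'e ab\'elienne (d'apr\`es M. Raynaud)}, S\'eminaire Bourbaki, exp. 625, Ast\'erisque 121--122 (1985), 213--224.

\bibitem{Ra} M. Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. 71 (1983), 207--233.

\bibitem{Ro} D. R\"ossler, \emph{On the $p$-adic distance between a point of finite order and a curve of genus higher or equal to two} (in French), arXiv:0804.3747.

\bibitem{Sc} T. Scanlon, \emph{The conjecture of Tate and Voloch on $p$-adic proximity to torsion}, Internat. Math. Res. Notices (1999), no. 17, 909--914.

\bibitem{TV} J. Tate and J. F. Voloch, \emph{Linear forms in $p$-adic roots of unity}, Internat. Math. Res. Notices (1996), no. 12, 589--601.

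\end{thebibliography}

\end{document}
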